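# The cotangent fibre algebra determines the homotopy type of every geometric 3-manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karabas and Lee proved that the integral endomorphism algebra of a cotangent fibre is a complete homotopy invariant of three-dimensional lens spaces. We prove that it determines the homotopy type of every closed orientable geometric 3-manifold, among all closed orientable 3-manifolds. For spherical 3-manifolds, and for lens spaces of all dimensions, the Morita class of the wrapped Fukaya category already suffices. The main step is a Mostow rigidity theorem for integral group rings of closed hyperbolic 3-manifolds.

## 1. Introduction

All manifolds are connected. For a space $X$, let $A_X=C_*(\Omega X;\mathbb Z)$ be the dg algebra of chains on the based loop space, graded homologically. If $X$ is a closed oriented manifold, then $A_X$ is the endomorphism algebra of a cotangent fibre in the wrapped Fukaya category $\mathcal W(T^*X)$, and this fibre generates [Ab]. We use the background class $w_2(X)$, which vanishes in dimension three.

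### Previous results

Karabas and Lee [KL] gave a formula for homotopy pushouts of dg categories and used it to compute $A_{L(p,q)}$. Their paper culminates in the following theorem.

> For three-dimensional lens spaces $L,L'$, the algebras $A_L$ and $A_{L'}$ are quasi-isomorphic if and only if $L$ and $L'$ are homotopy equivalent.

For $\mathcal W(T^*L)$ itself, which is a priori a weaker invariant, they obtain only the "if" direction. To my knowledge this classification has not been extended. The sequel [KL2] makes the pushout formula functorial. Abouzaid–Kragh [AK] and Kim [Ki] classify cotangent bundles of lens spaces up to symplectomorphism, using simple-homotopy information that the dg category does not contain.

For aspherical $M$ we have $A_M\simeq\mathbb Z[\pi_1M]$, so the question becomes the isomorphism problem for integral group rings. The answer is positive when all units are trivial. This covers the case $b_1>0$ [BRW], and hyperbolic manifolds of injectivity radius greater than $\log(1+\sqrt2)$, whose groups are diffuse [Bo].

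That route is not available in general. The group of the Weeks manifold is not diffuse [KR], and the group ring of the flat Hantzsche–Wendt manifold has nontrivial integral units (O'Neill and Astra; see [BM]). Profinite rigidity [Xu] does not apply directly either, because a ring isomorphism does not a priori match finite quotient groups.

### New results

**Theorem A.** *Let $M,M'$ be closed orientable 3-manifolds, and suppose that $M$ carries one of Thurston's eight geometries. Then $A_M$ and $A_{M'}$ are quasi-isomorphic if and only if $M$ and $M'$ are homotopy equivalent.*

Unless $M$ is a lens space, it follows that $A_M$ determines $M$ up to diffeomorphism [AFW, §2.1].

The next theorem strengthens the result of [KL] even for $L(p,q)$.

**Theorem B.** *Suppose that either*

1. *$M,M'$ are lens spaces of any odd dimensions $\ge3$, or*
2. *$M$ is a spherical 3-manifold and $M'$ is any closed orientable 3-manifold.*

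*Then $\mathcal W(T^*M)$ and $\mathcal W(T^*M')$ are Morita equivalent over $\mathbb Z$ if and only if $M$ and $M'$ are homotopy equivalent.*

In the hyperbolic case we determine all isomorphisms.

**Theorem C.** *Let $G,G'\subset \mathrm{PSL}_2(\mathbb C)$ be torsion-free cocompact lattices. Every ring isomorphism $\phi:\mathbb ZG\to\mathbb ZG'$ has the form*
$$\phi(g)=\theta(g)\,u\,\alpha(g)\,u^{-1}\qquad(g\in G),$$
*where $\theta:G\to\{\pm1\}$ is a character, $u\in(\mathbb ZG')^\times$, and $\alpha:G\to G'$ is an isomorphism induced by an isometry of $\mathbb H^3$.*

I do not settle Theorem A for general non-geometric manifolds, nor its Morita version for infinite fundamental groups. The "if" directions of Theorems A and B follow from homotopy invariance of $A_X$, so we prove only the converses.

## 2. Preliminaries

We use geometrization and its standard consequences [AFW], and standard facts on group rings [Pa]. Throughout, $G=\pi_1M$ and $G'=\pi_1M'$. We write $\varepsilon$ for the augmentation, $I$ for its kernel, and $x\mapsto x^*$ for the linear extension of $g\mapsto g^{-1}$.

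We have $H_0(A_M)=\mathbb ZG$, and $M$ is aspherical exactly when $A_M$ has no higher homology. A character $G\to\{\pm1\}$ defines an automorphism of $\mathbb ZG$, and also one of $A_M$ by rescaling the components of $\Omega M$. After composing with such an automorphism, any isomorphism $\phi:\mathbb ZG\to\mathbb ZG'$ preserves $\varepsilon$. We then call $\phi$ *normalized*. A normalized isomorphism identifies the abelianizations, since $G^{\rm ab}=I/I^2$.

Let $[x]$ be the image of $x$ in $\mathbb ZG/[\mathbb ZG,\mathbb ZG]$, the free abelian group on the conjugacy classes. It determines the class of $x-\varepsilon(x)$ in $I/I^2$. For a prime $\ell$,
$$[x]=\sum a_g[g]\quad\Longrightarrow\quad[x^\ell]\equiv\sum a_g[g^\ell]\pmod\ell.\tag{1}$$

If $T\lhd G$ is abelian and $J=\ker(\mathbb ZG\to\mathbb Z[G/T])$, then $J/JI\cong T$ as a module, and
$$0\to J/JI\to I/JI\to\mathbb Z[G/T]\to\mathbb Z\to0\tag{2}$$
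represents the extension class in $H^2(G/T;T)$. The use of (2) in isomorphism problems goes back to Whitcomb.

**Lemma 2.1** (known). *If $M'$ is a closed orientable aspherical 3-manifold with $b_1>0$, then every normalized isomorphism $\mathbb ZG\to\mathbb ZG'$ maps $G$ onto $G'$.*

*Proof.* The group $G'$ is left-orderable [BRW], so the units of $\mathbb ZG'$ are $\pm G'$. The image of $G$ therefore lies in $G'$, and it spans $\mathbb ZG'$. ∎

## 3. Proof of Theorem C

Put $S=\mathrm{PSL}_2(\mathbb C)$, $M=\mathbb H^3/G$ and $M'=\mathbb H^3/G'$, and normalize $\phi$. By Lemma 2.1 and Mostow rigidity, we may assume that $G^{\rm ab}$ is finite.

We write $|g|$ for word length, and $\|x\|_1,\|x\|_2$ for the norms of the coefficient vector of $x$. The constants $C,D$ depend only on $G,G',\phi$ and fixed choices, and may change from line to line.

We show in turn that $\phi$ preserves traces, that $\|\phi(g)\|_1$ grows at most polynomially, and that it is bounded. The theorem then follows by an algebraic argument.

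### 3.1 Traces are preserved

Let $\tau(g)=(\operatorname{tr}g)^2$ for $g\in S$. Let $\tau_*$ be the induced map from $\mathbb ZS$ to the free abelian group on the set $\mathbb C$.

**Proposition 3.1.** *After possibly replacing $G$ by its complex conjugate, $\tau_*\phi(x)=\tau_*x$ for all $x\in\mathbb ZG$.*

Let $\beta\in H^3_c(\mathrm{GL}_n(\mathbb C);\mathbb R)$ be the Borel class. It is pulled back from $\mathrm{PGL}_n(\mathbb C)$ and is stable in $n$. It is additive under block sum, because $H^2_c(\mathrm{GL}_n(\mathbb C);\mathbb R)=0$. For a representation $\rho$ of $G$, put $\mathcal B_G(\rho)=\langle\rho^*\beta,[M]\rangle$. Let $\rho_k$ be the irreducible holomorphic representation of $S$ of dimension $2k+1$. We use two theorems.

* **Bucher–Burger–Iozzi** [BBI, Theorem 1]. If $\dim\rho=n=2k+1$, then
$$|\mathcal B_G(\rho)|\le \tfrac{n(n^2-1)}6\operatorname{vol}M.$$
The positive extreme is attained exactly when $\rho$ is projectively conjugate to $\rho_k|_G$. The negative extreme corresponds to $\bar\rho_k|_G$.
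* **Farrell–Jones** [FJ]; see also [BLR]. There is an isomorphism
$$K_3(\mathbb ZG)\otimes\mathbb Q\cong\bigoplus_{i+j=3}H_i(G;K_j(\mathbb Z)\otimes\mathbb Q).$$
The right side is $H_3(G;\mathbb Q)=\mathbb Q$, since $K_j(\mathbb Z)$ is finite for $j=1,2,3$.

*Proof of Proposition 3.1.* For a ring $R$, the Milnor–Moore theorem identifies $K_3(R)\otimes\mathbb Q$ with the quotient of $H_3(\mathrm{GL}(R);\mathbb Q)$ by block-sum products of classes of positive degree. A ring map $\rho:R\to M_n(\mathbb C)$ induces $\mathrm{GL}(R)\to\mathrm{GL}(\mathbb C)$. By additivity, $\beta$ then defines a linear functional $\beta_\rho$ on this quotient.

Let $\kappa_G\in K_3(\mathbb ZG)\otimes\mathbb Q$ be the image of $[M]$ under $G\subset\mathrm{GL}_1(\mathbb ZG)$. Then $\beta_\rho(\kappa_G)=\mathcal B_G(\rho)$, so $\kappa_G\ne0$. By Farrell–Jones, $\phi_*\kappa_G=c\,\kappa_{G'}$ for some $c\neq0$. Hence
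$$\mathcal B_G(\rho\circ\phi)=c\,\mathcal B_{G'}(\rho)$$
for every representation $\rho$ of $G'$. Complex conjugation of $G$ reverses the orientation of $M$, so we may assume $c>0$.

The Bucher–Burger–Iozzi inequalities for $\rho_1\circ\phi$ and $\rho_1\circ\phi^{-1}$ give
$$c\operatorname{vol}M'\le\operatorname{vol}M,\qquad c^{-1}\operatorname{vol}M\le\operatorname{vol}M'.$$
Thus equality holds, and every $\rho_k\circ\phi$ attains the positive extreme. It follows that
$$\rho_k\circ\phi\cong\chi_k\otimes\rho_k|_G$$
for characters $\chi_k:G\to\mathbb C^\times$, with $\chi_0=1$.

We show that all $\chi_k$ are trivial. Let $N=|G^{\rm ab}|$. Fix $g\ne1$, and write $\tau(g)=z+z^{-1}+2$ with $|z|>1$. Replacing $g$ by $g^{1+jN}$ does not change $\chi_k(g)$, so we may assume $|z|\ge6$. Put
$$F(k)=\operatorname{tr}\rho_k(g)=\frac{z^{k+1}-z^{-k}}{z-1}\neq0.$$
Every nontrivial element of $G'$ is loxodromic, so
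$$E(k):=\operatorname{tr}\rho_k(\phi(g))=a(2k+1)+\sum_{|w|>1}b_w\frac{w^{k+1}-w^{-k}}{w-1},$$
where the sum is finite and $a,b_w\in\mathbb Z$. We have $E(k)=\chi_k(g)F(k)$, and hence $E^N=F^N$.

Choose $q\ge1$ such that the $q$-th powers of $z$ and of the $w$'s generate a torsion-free group $L$. The functions $j\mapsto j^i\lambda^j$ are linearly independent. So, on each progression $k=r+qj$, both $E$ and $F$ lie in a ring of functions isomorphic to the integral domain $\mathbb C[j][L]$. Factoring $E^N-F^N$ shows that $E/F$ is constant on the progression.

Thus $k\mapsto\chi_k(g)$ is periodic. Write $\chi_k(g)=\sum_{\zeta^q=1}c_\zeta\zeta^k$. By Parseval's identity, $\sum|c_\zeta|^2=1$. Comparing the coefficients of $(\zeta z)^k$ and $(\zeta z)^{-k}$ in $E(k)=\chi_k(g)F(k)$ gives
$$c_\zeta=\zeta\,b_{\zeta z}\frac{z-1}{\zeta z-1}=\zeta\,c_{\zeta^{-1}}.$$
Each nonzero $c_\zeta$ therefore has $|c_\zeta|^2\ge(5/7)^2>1/2$, so exactly one is nonzero. For this $\zeta$, the last equality forces first $\zeta=\zeta^{-1}$ and then $\zeta=1$. Hence $\chi_k(g)=\chi_0(g)=1$.

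Finally, $\operatorname{tr}\rho_k$ is a polynomial of degree $k$ in $\tau$. The finitely supported measures $\tau_*\phi(x)$ and $\tau_*x$ on $\mathbb C$ therefore agree on all polynomials, so they are equal. ∎

The conclusion of Proposition 3.1 is symmetric in $\phi$ and $\phi^{-1}$. So is everything we deduce from it.

### 3.2 Congruence representations

By local rigidity we may conjugate $G$ and $G'$ so that their preimages in $\mathrm{SL}_2(\mathbb C)$ have entries in one number field $\mathbb K$. Call a prime $p$ *good* if it is sufficiently large and splits completely in $\mathbb K$. For each good $p$, fix a prime $\mathfrak p$ above it. Both preimages then reduce to $\mathrm{SL}_2(\mathbb F_p)$. By Chebotarev's theorem, $(t,2t]$ contains a good prime for all large $t$.

Choose $a,b$ in the preimage of $G$ that freely generate a free group, and put $\Sigma=\{a^{\pm1},b^{\pm1}\}$. Suppose that a nontrivial word of length $l$ reduces to the identity. Clearing denominators in a nonzero entry of the word minus the identity, and taking its norm, gives $p\le C^l$. So the reduction of $\Sigma$ has girth at least $C^{-1}\log p$.

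Proper subgroups of $\mathrm{SL}_2(\mathbb F_p)$ satisfy a fixed nontrivial law, by Dickson's classification. Hence $\Sigma$ generates $\mathrm{SL}_2(\mathbb F_p)$ for good $p$. Bourgain and Gamburd [BG, Theorem 3] proved that Cayley graphs of these groups with fixed degree and logarithmic girth are expanders. This gives two facts, which hold equally for $G'$.

* **(E1)** There is $\eta>0$, independent of $p$, such that $\max_{s\in\Sigma}\|s\xi-\xi\|^2\ge4\eta\|\xi\|^2$ for every vector $\xi$ in a unitary representation of $\mathrm{SL}_2(\mathbb F_p)$ without nonzero invariant vectors.
* **(E2)** Every element of $\mathrm{SL}_2(\mathbb F_p)$ is the reduction of a word of length at most $C\log p$.

Let $\omega$ be a character of $\mathbb F_p^\times$ with $\omega(-1)=1$ and $\omega^2\ne1$. The principal series $\sigma_\omega$ is an irreducible unitary representation of $\mathrm{PSL}_2(\mathbb F_p)$ of dimension $d=p+1$. Its character takes the following values:

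| identity | other unipotent elements | $\operatorname{diag}(t,t^{-1})$, $t\ne\pm1$ | nonsplit elements |
|---|---|---|---|
| $p+1$ | $1$ | $\omega(t)+\omega(t)^{-1}$ | $0$ |

Choose a second such character $\nu\ne\omega^{\pm1}$. By the table, $\operatorname{tr}\sigma_\omega-\operatorname{tr}\sigma_\nu$ is a function of the squared trace. Proposition 3.1 therefore gives
$$\operatorname{tr}(\sigma_\omega|_{G'}\circ\phi)-\operatorname{tr}(\sigma_\nu|_{G'}\circ\phi)=\operatorname{tr}\sigma_\omega|_G-\operatorname{tr}\sigma_\nu|_G.$$
All four terms are irreducible characters of $G$, and the two on the right are distinct. By linear independence of irreducible characters, $\sigma_\omega|_{G'}\circ\phi\cong\sigma_\omega|_G$.

Put $\sigma=\sigma_\omega|_{G'}$. The polar decomposition of an intertwiner gives
$$\sigma(\phi(g))=T\pi(g)T^{-1}\qquad(g\in G),\tag{3}$$
where $T$ is positive definite and $\pi$ is unitarily equivalent to $\sigma_\omega|_G$.

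### 3.3 Polynomial growth

The next lemma adapts the way Lubotzky and Zelmanov [LZ] derive dimension expansion from a spectral gap.

**Lemma 3.2.** *There is $\delta>0$ such that, for all good $p$, all $g\in G$ and all $\lambda>0$, at most $2\lambda^{-\delta/2}d$ singular values of $\sigma(\phi(g))$ exceed $\lambda$.*

*Proof.* Let $P$ be an orthogonal projection of rank $r\le d/2$. By Schur's lemma, (E1) applies to the conjugation action on traceless matrices with the Hilbert–Schmidt norm. We have
$$\|P-\tfrac rd\|_{\rm HS}^2\ge\tfrac r2,\qquad\|\pi(s)P\pi(s)^{-1}-P\|_{\rm HS}^2=2\|(1-P)\pi(s)P\|_{\rm HS}^2.$$
So some $s\in\Sigma$ satisfies
$$\|(1-P)\pi(s)P\|_{\rm HS}^2\ge\eta r.\tag{4}$$

Scale $T$ so that at most $d/2$ eigenvalues are less than $1$ and at most $d/2$ are greater than $1$. Let $P_t$ be the spectral projection of $T$ for $(0,t]$, and let $r(t)$ be its rank. By (3),
$$\|T\pi(s)T^{-1}\|\le K:=\max_{s\in\Sigma}\|\phi(s)\|_1\qquad(s\in\Sigma).$$
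Fix $L>1$ with $(K/L)^2\le\eta/2$. The operator
$$(1-P_{Lt})\pi(s)P_t=(1-P_{Lt})T^{-1}\cdot T\pi(s)T^{-1}\cdot TP_t$$
has norm at most $K/L$ and rank at most $r(t)$. For $t<1$, inequality (4) thus gives
$$\eta\,r(t)\le r(Lt)-r(t)+\tfrac\eta2r(t).$$
Iterating, we obtain $r(t)\le t^\delta d$, where $\delta=\log(1+\eta/2)/\log L$.

The same argument applies to $T^{-1}$, because $T^{-1}\pi(s)T$ is the adjoint of $T\pi(s^{-1})T^{-1}$. So, for $\lambda>1$, each of $T$ and $T^{-1}$ is the sum of an operator of norm at most $\lambda^{1/2}$ and one of rank at most $\lambda^{-\delta/2}d$. By (3), $\sigma(\phi(g))$ is the sum of an operator of norm at most $\lambda$ and one of rank at most $2\lambda^{-\delta/2}d$. The case $\lambda\le1$ is trivial. ∎

**Lemma 3.3.** *We have $\|\phi(g)\|_1\le C(1+|g|)^D$ for all $g\in G$, and likewise for $\phi^{-1}$.*

*Proof.* The group $G'$ has the rapid decay property [Jo]: if $x$ is supported in the ball of radius $r$, then $\|xy\|_2\le C(1+r)^D\|x\|_2\|y\|_2$. The element $x=\phi(g)$ is supported in the ball of radius $C|g|$, so
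$$\|x^*x\|_2\le C(1+|g|)^D\|x\|_2^2.$$

Let $Y$ be a uniformly chosen eigenvalue of $\sigma(x^*x)$. For each fixed $h\ne1$ in $G'$, the character table gives $d^{-1}\operatorname{tr}\sigma(h)\to0$ as $p\to\infty$. Hence $\mathbb EY\to\|x\|_2^2$ and $\mathbb EY^2\to\|x^*x\|_2^2$. The Paley–Zygmund inequality and Lemma 3.2 give
$$\frac{(\mathbb EY)^2}{4\,\mathbb EY^2}\le\mathbb P\big(Y>\tfrac12\mathbb EY\big)\le2\big(\tfrac12\mathbb EY\big)^{-\delta/4}.$$
Letting $p\to\infty$ yields $\|x\|_2^{\delta/2}\le C(1+|g|)^{2D}$. The coefficients of $x$ are integers, so $\|x\|_1\le\|x\|_2^2$. ∎

### 3.4 Boundedness

Say that $s\in G'$ *separates* a finite set $X\subset G'$ if $x\mapsto\tau(xs)$ is injective on $X$. In terms of lifts to $\mathrm{SL}_2$, this means that $s$ avoids the hyperplanes
$$\operatorname{tr}((x_1\pm x_2)s)=0\qquad(x_1\ne x_2\text{ in }X).\tag{5}$$
There are at most $|X|^2$ of these.

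**Lemma 3.4.** *The number $B=\sup_{g\in G}\|\phi(g)\|_1$ is finite.*

*Proof.* Fix $g$. Put $m=\|\phi(g)\|_1$ and $X=\operatorname{supp}\phi(g)$, so that $|X|\le m$. Choose a good prime with $3m^2<p\le Cm^2$.

Scale each linear form in (5) so that it is $\mathfrak p$-integral and nonzero modulo $\mathfrak p$. A linear hyperplane in $M_2(\mathbb F_p)$ contains at most $2p^2$ elements of $\mathrm{SL}_2(\mathbb F_p)$, because $\det-1$ restricts to a nonzero polynomial of degree at most two. Since $2p^2m^2<p^3-p$, some element of $\mathrm{SL}_2(\mathbb F_p)$ avoids all the reduced hyperplanes. By (E2), $X$ is separated by some $s\in G'$ with $|s|\le C(1+\log m)$.

Proposition 3.1 and Lemma 3.3 now give
$$m=\|\tau_*(\phi(g)s)\|_1=\|\tau_*(g\,\phi^{-1}(s))\|_1\le\|\phi^{-1}(s)\|_1\le C(1+\log m)^D.$$
This bounds $m$ independently of $g$. ∎

### 3.5 From boundedness to conjugacy

**Finitely many formulas.** Both lattices are Zariski dense in $S$. Choose a set $\Omega\subset G'$ of $3B^2+4$ elements, any four of which have linearly independent lifts in $M_2(\mathbb C)$. A hyperplane contains at most three of these lifts. So, for every $g\in G$, there are four elements $s_1,\dots,s_4\in\Omega$ that separate $\operatorname{supp}\phi(g)$.

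Let $x\in\operatorname{supp}\phi(g)$. Then $\tau(xs_i)$ lies in the support of $\tau_*(\phi(g)s_i)=\tau_*(g\phi^{-1}(s_i))$. Therefore
$$\operatorname{tr}(xs_i)=\operatorname{tr}(gy_i)\qquad(i=1,\dots,4),$$
where $y_i$ is one of the two lifts of an element of $\operatorname{supp}\phi^{-1}(s_i)$. Solving these equations gives $x=f(g)$, where $f$ belongs to a finite set of linear endomorphisms of $M_2(\mathbb C)$ that does not depend on $g$.

For each such $f$ there are two possibilities. Either $\det f(g)=1$ defines a proper Zariski closed subset of $S$, or $f$ preserves the quadratic form $\det$. In the second case, the classical description of $\mathrm O_4(\mathbb C)$ shows that $f$ acts on $S$ by $g\mapsto ug^{\pm1}v$, with $u,v\in S$.

Identify the formal $\mathbb Q$-linear combinations of all maps $g\mapsto ug^{\pm1}v$ with
$$\mathcal V=(\mathbb QS\otimes\mathbb QS)_+\oplus(\mathbb QS\otimes\mathbb QS)_-.$$
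Each $\Theta\in\mathcal V$ defines a function $S\to\mathbb QS$. Finitely many distinct maps $g\mapsto ug^{\pm1}v$ take distinct values off a proper closed subset. Hence $\Theta$ is determined by its values on any Zariski dense set.

The coefficients of $\phi(g)$ are integers bounded by $B$. So there are a finite set $\mathcal F\subset\mathcal V$ and a proper closed set $Z\subset S$ such that each $g\in G\setminus Z$ satisfies $\phi(g)=\Theta(g)$ for some $\Theta\in\mathcal F$.

Call $\Theta\in\mathcal V$ a *branch* if it agrees with $\phi$ on a Zariski dense subset of $G$. Since $S$ is irreducible, a branch exists and every branch belongs to $\mathcal F$.

**Invariant subspaces.** If $\Theta$ is a branch and $y\in G$, then so are
$$g\mapsto\phi(y)\Theta(y^{-1}g)\qquad\text{and}\qquad g\mapsto\Theta(gy^{-1})\phi(y).$$
The first operation sends $(u\otimes v)_-$ to $(\phi(y)u\otimes yv)_-$. As $\phi(y)$ is a unit, the finite set of second factors $v\in S$ occurring in the minus parts of branches is invariant under left multiplication by $G$. It is therefore empty.

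Let $U,V\subset\mathbb QS$ be the smallest subspaces such that all branches lie in $(U\otimes V)_+$. They are finite-dimensional, and the two operations show that
$$\phi(y)Uy^{-1}=U,\qquad y^{-1}V\phi(y)=V\qquad(y\in G).\tag{6}$$

We use the following observation, familiar from intertwining arguments for group von Neumann algebras.

$(\ast)$ *A finite-dimensional subspace of $\mathbb QS$ invariant under conjugation by $G$ consists of scalars.*

Indeed, every element occurring in its supports commutes with a finite-index subgroup of $G$. That subgroup is Zariski dense, and $S$ has trivial centre.

By (6) and $(\ast)$, the span of $VU$ consists of scalars. Thus $vu=\varepsilon(v)\varepsilon(u)$ for $u\in U$ and $v\in V$.

Choose $g$ at which $\phi$ agrees with a branch. By (6), $gV=V\phi(g)$, so $\phi(g)=\sum_i u_iv_i\,\phi(g)$ for some $u_i\in U$ and $v_i\in V$. Hence $1=\sum_i u_iv_i$. Put $w=\sum_i\varepsilon(v_i)u_i$. For every $u\in U$,
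$$u=\sum_i u_iv_iu=\varepsilon(u)\,w.$$
So $U=\mathbb Qw$ and $\varepsilon(w)=1$. Moreover $1=wv$ for some $v\in V$, and then $vw=\varepsilon(v)\varepsilon(w)=1$. Thus $w$ is a unit. Taking augmentations in (6) gives
$$\phi(y)=wyw^{-1}\qquad(y\in G).$$

**The conjugating element.** Write $w=\sum_j w_j$, where the $w_j$ are nonzero and supported on distinct right cosets of $G'$. The map $\xi\mapsto\phi(y)\xi y^{-1}$ fixes $w$ and sends $\mathbb Q[G's]$ to $\mathbb Q[G'sy^{-1}]$, so it permutes the $w_j$. Conjugation by $G$ therefore permutes the elements $w^{-1}w_j$. They are scalars by $(\ast)$, so there is only one $j$.

Thus $w=us$ with $u\in\mathbb QG'$ and $s\in S$, and $G'sy^{-1}=G's$ for all $y\in G$. So $\alpha(y)=sys^{-1}$ lies in $G'$. The element $u$ is invertible in $\mathbb QS$, and hence in $\mathbb QG'$. Since $\mathbb QG'=u\,\mathbb Q[\alpha(G)]\,u^{-1}$, the map $\alpha$ is onto.

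Finally, scale $u$ to have coprime integer coefficients. Write $u^{-1}=\tilde u/n$ with $\tilde u\in\mathbb ZG'$ and $n\ge1$ minimal. Suppose that a prime $\ell$ divides $n$. Then $u$ and $\tilde u$ are nonzero modulo $\ell$, while $u\,\mathbb ZG'\,\tilde u=n\mathbb ZG'$ vanishes modulo $\ell$. This contradicts Connell's theorem that the group algebra of a torsion-free group over a field is prime [Pa]. So $u\in(\mathbb ZG')^\times$, which proves Theorem C. ∎

## 4. Proof of Theorem B

Put $A=A_M$ and $A'=A_{M'}$, and suppose $\operatorname{Perf}A'\simeq\operatorname{Perf}A$. The image of $A'$ is a perfect right $A$-module $P$ that split-generates, with $\operatorname{End}(P)\simeq A'$. Tensor products are derived. Put $R=\mathbb ZG$, $R'=\mathbb ZG'$ and $\bar P=P\otimes_AR$.

The universal cover of $M$ is an odd-dimensional sphere, and deck transformations preserve its orientation. Hence $H_*(A)=R[u]$, with $u$ central of positive degree.

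### 4.1 Lens spaces

We first show that a shift of $\bar P$ is an invertible $R$-module.

Let $\mathfrak m\subset R$ be a maximal ideal, with residue field $k$ of characteristic $\ell$. The ring $R\otimes\mathbb Z_\ell$ is a product of local rings, and its idempotents are central in $H_*(A\otimes\mathbb Z_\ell)$. So $\operatorname{Perf}(A\otimes\mathbb Z_\ell)$ splits into orthogonal blocks. The block of $\mathfrak m$ is $\operatorname{Perf}B$, where $B$ is connective and $H_0B$ is a commutative local ring with residue field $k$.

Let $Q$ be the component of $P\otimes\mathbb Z_\ell$ in this block. It is nonzero because $P$ split-generates. Let $a\le b$ be the lowest and highest homological degrees of $Q\otimes_Bk=\bar P\otimes_Rk$. By Nakayama's lemma, the lowest homology groups of $Q$ and $Q^\vee$ lie in degrees $a$ and $-b$. They are finitely generated, so
$$H_{a-b}\operatorname{End}(Q)=H_a(Q)\otimes_{H_0B}H_{-b}(Q^\vee)\ne0.$$
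Since $A'$ is connective, $a=b$.

Thus $\bar P$ is locally a shift of a nonzero free module. As $\operatorname{Spec}R$ is connected, we may shift $P$ so that $\bar P$ is a projective module of constant rank. Then $P$ and $P^\vee$ are connective, and
$$R'=H_0(P\otimes_AP^\vee)=\operatorname{End}_R(\bar P).$$
This ring is commutative, so $\bar P$ has rank one. We obtain an isomorphism $\psi:R'\to R$. Twisting $A'$ by a sign character makes $\psi$ normalized. By Higman's theorem on torsion units of finite abelian group rings, $\psi$ comes from a group isomorphism $G'\to G$.

Let $p=|G|$ and $m=\dim M$. Consider
$$\operatorname{Ext}^m_R(\mathbb Z,\mathbb Z/p)\xrightarrow{\ \cong\ }\operatorname{Ext}^m_A(\mathbb Z,\mathbb Z/p)\longleftarrow\operatorname{Ext}^m_A(\mathbb Z,\mathbb Z).\tag{7}$$
These groups are $H^m(G;\mathbb Z/p)$, $H^m(M;\mathbb Z/p)$ and $H^m(M;\mathbb Z)=\mathbb Z$. A generator on the right determines a class $\pm\kappa_M$ on the left, whose Bockstein is the $k$-invariant of $M$ up to sign. By the homotopy classification of lens spaces [Co, §29], it suffices to show that the dimensions agree and that $\psi$ matches $\kappa_M$ with $\pm\kappa_{M'}$.

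The equivalences $P\otimes_A-$ and $\bar P\otimes_R-$ commute with restriction along $A\to R$ and $A'\to R'$. They send the trivial module $\mathbb Z$ to the trivial module. So $\dim M'=m$, and the two diagrams (7) are identified.

It remains to check that the map on the left-hand groups is induced by $\psi$. Inverting all primes not dividing $p$ does not change these groups. It makes $R$ semilocal, so $\bar P$ becomes free and $\bar P\otimes_R-$ becomes restriction along $\psi$. The identification of the trivial modules may change by a scalar, but that scalar occurs in both arguments of Ext and cancels. This proves case 1.

### 4.2 Spherical 3-manifolds

The Morita invariant $HH_0(A')$ is free abelian on the conjugacy classes of $G'$. So $G'$ has finitely many conjugacy classes. It is residually finite, and Landau's theorem bounds the order of a finite group in terms of its class number. Hence $G'$ is finite and $M'$ is spherical.

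The category $\operatorname{Perf}(A\otimes\mathbb C)$ is an orthogonal sum of blocks, indexed by the irreducible representations $V$ of $G$. Each block is generated by an object with graded endomorphism ring $\mathbb C[u]$, so it is indecomposable. The group $K_0$ of a connective dg algebra equals that of its $H_0$. Hence the Euler characteristic $Q\mapsto\chi(Q\otimes_{A\otimes\mathbb C}V)$ identifies $K_0$ of the block with $\mathbb Z$.

The equivalence therefore gives a bijection $V\leftrightarrow V'$ of irreducible representations, with $\dim V'=|\chi(\bar P\otimes_RV)|$. By Swan's theorem [Sw], finitely generated projective $\mathbb ZG$-modules become free over $\mathbb QG$. So $\chi(\bar P\otimes_RV)=r\dim V$ for an integer $r$ independent of $V$. Taking $V'$ trivial gives $|r|=1$.

Thus $G$ and $G'$ have the same character degrees, with multiplicities. In particular they have the same order, and so do their abelianizations.

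If $G$ is abelian, both manifolds are lens spaces and case 1 applies. The other spherical 3-manifolds are determined by their family and their parameters in the following table [Or, §6.2].

| family | order of $G$ | largest character degree |
|---|---|---|
| prism $(m,n)$ | $4mn$, with $G^{\rm ab}$ of order $4m$ | 2 |
| tetrahedral $(m)$ | $24m$ | 3 |
| octahedral $(m)$ | $48m$ | 4 |
| icosahedral $(m)$ | $120m$ | 6 |

The character degrees determine all these data. This proves Theorem B. ∎

## 5. Proof of Theorem A

Suppose $A_M\simeq A_{M'}$. The spherical case follows from Theorem B. In the other cases, let $\phi:\mathbb ZG\to\mathbb ZG'$ be a normalized isomorphism.

If $G$ is virtually polycyclic, then $\mathbb ZG'\cong\mathbb ZG$ is Noetherian. In that case $G'$ satisfies the ascending chain condition on subgroups, so it has no nonabelian free subgroup.

Suppose $M$ has geometry $S^2\times\mathbb R$. Then $M'$ is not aspherical, and $G'$ is infinite without nonabelian free subgroups. So each of $M,M'$ is $S^1\times S^2$ or $\mathbb{RP}^3\#\mathbb{RP}^3$, and $H_1$ distinguishes these two manifolds.

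In all remaining cases both manifolds are aspherical, so it suffices to prove $G\cong G'$. By Lemma 2.1 we may assume $b_1=0$.

### 5.1 Aspherical Seifert manifolds

The centre of a group ring is spanned by the sums of the finite conjugacy classes. The fibre of $M$ has a finite conjugacy class, so $G'$ has a nontrivial element whose centralizer has finite index. By the Seifert fibre space theorem, $M'$ is Seifert fibred [AFW, §2.5].

The union of the finite conjugacy classes is the translation lattice in the flat case, and the fibre subgroup $\langle t\rangle$ otherwise. Accordingly, the centre of $\mathbb QG$ has Krull dimension 3 or 1. So $M$ is flat exactly when $M'$ is. Only one flat 3-manifold has $b_1=0$, so we may assume that neither is flat.

The base of $M$ is $S^2$ or $\mathbb{RP}^2$, with cone points of orders $p_1,\dots,p_n$. The group $G$ has generators $t,x_1,\dots,x_n$ and relations $[t,x_i]=1$ and $x_i^{p_i}=t^{q_i}$, together with:

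* over $S^2$, the relation $x_1\cdots x_n=1$;
* over $\mathbb{RP}^2$, a generator $y$ and the relations $yty^{-1}=t^{-1}$ and $x_1\cdots x_n=y^2$.

The group $\langle x_i,t\rangle$ is generated by an element $c_i$ with $c_i^{p_i}=t$ and $c_i^{q_i}=x_i$. Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\mathbb Z^n$, and put
$$\Lambda=\mathbb Z^n/\langle p_i\epsilon_i-p_j\epsilon_j\rangle,\qquad e(v)=\sum_i v_i/p_i.$$
The group $\Lambda$ has rank one. An element $v\in\Lambda$ is determined by $e(v)$ and the residues $v_i\bmod p_i$. The manifold is determined by its base orbifold and by $\pm q\in\Lambda$, where $q=(q_1,\dots,q_n)$ [Or].

The centre of $\mathbb ZG$ is $\mathbb Z[t^{\pm1}]$ over $S^2$, and $\mathbb Z[t+t^{-1}]$ over $\mathbb{RP}^2$. These rings have different unit groups, so $M$ and $M'$ have the same underlying base surface.

Put $\Gamma=G/\langle t\rangle$ and $J=(t-1)\mathbb ZG$. The central elements of augmentation zero generate $J$ or $J^2$, respectively. Since $\mathbb Z\Gamma$ has no nonzero nilpotent ideals, $J$ is the largest ideal whose square lies in this ideal. Hence $\phi(J)=J'$, and $\phi$ induces an isomorphism $\bar\phi:\mathbb Z\Gamma\to\mathbb Z\Gamma'$.

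Let $C_i\subset\Gamma$ be the cyclic group of order $p_i$ generated by the image of $c_i$. The next lemma is an analogue of Glauberman's class sum correspondence for finite groups.

**Lemma 5.1.** *We have $n=n'$. After renumbering, $p_i=p_i'$ and $[\bar\phi(c_i)]$ is the class of a generator of $C_i'$.*

*Proof.* The set $\mathcal T=\bigsqcup_i(C_i\setminus1)$ represents each nontrivial torsion conjugacy class exactly once. Put $p(c)=p_i$ for $c\in C_i\setminus1$, and let $\chi_0$ be the orbifold Euler characteristic.

Let $U,V$ be finite-dimensional complex representations of $\Gamma$. Computing with the cellular action of $\Gamma$ on the plane shows that $\sum_j(-1)^j\dim\operatorname{Ext}^j_{\mathbb C\Gamma}(U,V)$ is the value of $\operatorname{tr}_U\otimes\operatorname{tr}_V$ on
$$\chi_0[1]\otimes[1]+\sum_{c\in\mathcal T}\frac{[c^{-1}]\otimes[c]}{p(c)}.$$
The group $\Gamma'$ is conjugacy separable [Ma], so characters of finite quotients detect every nonzero linear combination of conjugacy classes. Hence $\bar\phi$ carries this tensor to the corresponding tensor for $\Gamma'$.

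For $c\in\mathcal T$, the unit $u=\bar\phi(c)$ has finite order. Every character $\chi$ of a finite quotient of $\Gamma'$ thus satisfies $\chi(u^{-1})=\overline{\chi(u)}=\chi(u^*)$. So $[u^{-1}]=[u^*]$. Applying $*$ to the first tensor factor gives
$$\chi_0[1]^{\otimes2}+\sum_{c\in\mathcal T}\frac{[\bar\phi(c)]^{\otimes2}}{p(c)}=\chi_0'[1]^{\otimes2}+\sum_{\gamma\in\mathcal T'}\frac{[\gamma]^{\otimes2}}{p(\gamma)}.\tag{8}$$

Work modulo $[1]$. Both families $\{[\bar\phi(c)]\}$ and $\{[\gamma]\}$ extend to integral bases. By (8) they span the same rational space, so they span the same lattice. The inverse of the tensor (8) is a positive definite form on this lattice. Both bases are orthogonal for this form, with squared lengths $p(c)$ and $p(\gamma)$.

An orthogonal basis of a lattice is unique up to order and signs. Indeed, its vectors and their negatives are exactly the nonzero vectors that cannot be written as $a+b$ with $a,b\ne0$ and $\langle a,b\rangle\ge0$.

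So there is a bijection $f:\mathcal T\to\mathcal T'$ preserving $p$, with $[\bar\phi(c)]=\pm[f(c)]+a_c[1]$. The coefficient of $[f(c)]\otimes[1]$ in (8) gives $a_c=0$, and augmentation shows that the sign is $+$. Put $f(1)=1$. By (1), $f$ commutes with prime powers, and hence with all powers. So $f$ maps each $C_i$ isomorphically onto some $C_j'$. ∎

The lemma identifies $\Lambda$ with $\Lambda'$. It remains to prove $q'=\pm q$ in this group.

**Base $S^2$.** Here $e(q)\ne0$, since $b_1=0$. The description of the centre gives $\phi(t)=t'^{\pm1}$. Replacing $t'$ by its inverse negates $q'$, so we may assume $\phi(t)=t'$.

Put $u=\phi(c_i)$ and $p=p_i$, and write $[u]=\sum a_h[h]$ with all $a_h\ne0$. For a prime $\ell=1+jp$ we have $u=u^\ell t'^{-j}$. So (1) gives
$$\sum a_h[h]\equiv\sum a_h\big[h(h^pt'^{-1})^j\big]\pmod\ell.$$
If $\ell>\max|a_h|$, the map $[h]\mapsto[h(h^pt'^{-1})^j]$ must therefore permute the support of $[u]$.

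If $h^p\ne t'$, these classes are pairwise distinct as $j\geq0$ varies. When $h$ has infinite order in $\Gamma'$, this follows by comparing translation lengths. Otherwise some power $h^r$ with $r\geq1$ is central, and the $r$-th powers of these elements are distinct central elements. By Dirichlet's theorem there are infinitely many primes $\ell=1+jp$. Hence $h^p=t'$ throughout the support.

Two $p$-th roots of $t'$ with conjugate images in $\Gamma'$ are themselves conjugate. Lemma 5.1 thus shows that $[u]=[h]$ for some $h\in\langle c_i'\rangle$ with $h^p=t'$. That is, $[\phi(c_i)]=[c_i']$.

We have $G^{\rm ab}=\Lambda/\langle q\rangle$, with $c_i$ corresponding to $\epsilon_i$. So the identity of $\Lambda$ induces an isomorphism $\Lambda/\langle q\rangle\to\Lambda/\langle q'\rangle$. Thus $q$ and $q'$ generate the same infinite cyclic subgroup, and $q'=\pm q$.

**Base $\mathbb{RP}^2$.** Let $\mathbb Z^w=\langle t\rangle$ be the orientation module of $\Gamma$. The action of $\Gamma$ on the plane gives the standard identifications
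$$H^2(\Gamma;\mathbb Z^w)=\Lambda,\qquad H^4(\Gamma;\mathbb Z^w)=\bigoplus_iH^4(C_i;\mathbb Z).$$
Under the first, the extension class of $G$ is $q$, and restriction to $C_i$ is $v\mapsto v_i\bmod p_i$. The second is given by restriction. By (2), $\bar\phi$ induces an automorphism $\Phi$ of $\Lambda$ with $\Phi(q')=\pm q$. We show that $\Phi=\pm1$.

Fix $i$. Choose a character $\Gamma'\to\mathbb Q/\mathbb Z$ that is injective on $C_i'$ and zero on the other $C_j'$. This is possible because its value on $y'$ can be chosen to satisfy the last relation. Let $b\in H^2(\Gamma';\mathbb Z)$ be its Bockstein. By Lemma 5.1, $\bar\phi^*b$ restricts to a generator of $H^2(C_i;\mathbb Z)$.

Suppose $v_i\equiv0\pmod{p_i}$. Then $v\cdot b=0$, because all its restrictions vanish. Ring isomorphisms preserve Yoneda products, so $\Phi(v)\cdot\bar\phi^*b=0$. Restricting to $C_i$ gives $\Phi(v)_i\equiv0\pmod{p_i}$.

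It follows that there are integers $k_i$ with $\Phi(v)_i\equiv k_iv_i\pmod{p_i}$ for all $v$. Since $\Lambda$ has rank one, $e\circ\Phi=\pm e$. Evaluating on $\epsilon_i$ modulo $\mathbb Z$ gives $k_i\equiv\pm1\pmod{p_i}$, with that same sign for every $i$. Hence $\Phi=\pm1$, as required.

### 5.2 Sol manifolds

The group $G'$ has no nonabelian free subgroup, so $M'$ is flat, Nil or Sol. The first two possibilities are excluded by §5.1, with the roles of $M$ and $M'$ exchanged.

Since $b_1=0$, both manifolds are unions of two twisted interval bundles over the Klein bottle. Thus
$$G=K_1*_TK_2,\qquad K_i=\langle r_i,y_i\mid r_iy_ir_i^{-1}=y_i^{-1}\rangle.$$
Here $T\cong\mathbb Z^2$ has the two bases $(x_i,y_i)$, where $x_i=r_i^2$. The quotient $G/T$ is the infinite dihedral group $D_\infty$, and $r_1r_2$ acts hyperbolically on $T$.

No entry of the change-of-basis matrix is zero, since otherwise $r_1$ and $r_2$ would share an eigenvector. Its determinant is $\pm1$, so the product of its four entries is positive. Sign changes of $x_i$ and $y_i$ extend to automorphisms of $K_i$, and they can be used to make all entries positive. So the absolute values of the entries determine $G$. We recover them from the ring.

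Let $w$ be the character of $G/T$ with $w(r_1)=w(r_2)=-1$, and let $\theta$ be any sign character of $G$. If $\theta|_T\ne1$, then $H^1(G;\mathbb Q^\theta)=0$. Otherwise, hyperbolicity gives $H^1(G;\mathbb Q^\theta)=H^1(D_\infty;\mathbb Q^\theta)$, which is nonzero exactly for $\theta=w$. Hence $\phi$ matches $w$ with $w'$.

The ideal $\mathfrak a=\ker\varepsilon\cap\ker w\subset\mathbb QG$ is generated by the augmentation ideal of the subgroup $T\rtimes\langle r_1r_2\rangle$. This subgroup has $b_1=1$, so the augmentation-adic completion of its rational group algebra is $\mathbb Q[[r_1r_2-1]]$. Therefore
$$\bigcap_k\mathfrak a^k=\ker(\mathbb QG\to\mathbb QD_\infty).$$
So $\phi$ matches the ideals $J=\ker(\mathbb ZG\to\mathbb ZD_\infty)$, and hence the modules $J/JI=T$. It also permutes the four sign characters of $D_\infty$, fixing $1$ and $w$. After exchanging $K_1'$ and $K_2'$ if necessary, it fixes all four.

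For such a character $\theta$, put $z_i=y_i$ if $\theta(r_i)=1$, and $z_i=x_i$ otherwise. In additive notation, the $\theta$-coinvariants of $T$ are $T/\langle2z_1,2z_2\rangle$. This group has order $4|\det(z_1,z_2)|$. The four determinants are, up to sign, the four matrix entries. Thus $G\cong G'$.

### 5.3 Hyperbolic manifolds

By §§5.1–5.2, the aspherical manifold $M'$ is neither Seifert nor Sol. Suppose it is not hyperbolic. Then it has a JSJ torus. Choose a primitive class on this torus that is not a fibre of any Seifert fibration of an adjacent piece. Its centralizer in $G'$ is $\mathbb Z^2$ [AFW, §2.5].

Burghelea's decomposition [Bu] over conjugacy classes and their centralizers gives
$$HH_2(\mathbb QG')=\bigoplus_{[h]}H_2(Z_{G'}(h);\mathbb Q)\ne0.$$
On the other hand, $HH_2(\mathbb QG)=0$, since $b_2(M)=0$ and nontrivial elements of $G$ have cyclic centralizers. This is a contradiction.

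So $M'$ is hyperbolic, and Theorem C gives $G\cong G'$. This completes the proof of Theorem A. ∎
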